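\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oh}{{\tfrac{1}{2}}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Area}{Area}
\title{Casimir energy of Dirac operators \\ and the round sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the Casimir energy of the massless Dirac operator on a closed surface and
obtain an exact formula for its dependence on the conformal factor. We deduce that the
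energy is nonpositive for every metric on the two-sphere and vanishes only for the
round ones, with a stability estimate in the Sobolev space $H^{3/2}$. We then show that,
below a temperature independent of the metric, the round sphere is the unique global
maximum of the free energy at fixed area. This answers a question of Fischetti, Wallis
and Wiseman for the massless fermion at zero and at low temperature. We also treat flat tori.
\end{abstract}
\thispagestyle{empty}

\section{Introduction}

The vacuum energy of a massless Dirac field on a closed surface is, up to a factor
$-\oh$, the value at $s=-1$ of the zeta function of $|D|$. It is a nonlocal invariant
of the metric, and it vanishes for the round sphere. There is much evidence that
deforming the sphere lowers it. For holographic conformal field theories, nonpositivity
of the vacuum energy was derived from the dual gravitational problem in \cite{HW},
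whereas for general unitary conformal field theories it was obtained to second order in
the deformation in \cite{FW}, see also \cite{PB}. Fischetti, Wallis and Wiseman
\cite{FWW} asked whether the round sphere is the {\em global} maximum, at fixed area, of
the free energy of free fields. Their motivating example is the massless Dirac field,
which describes the electrons of graphene. They found that it is a local maximum and gave
numerical evidence for large axially symmetric deformations, see also \cite{CFWW}.

In this note we answer the question for the massless Dirac field and for all smooth
metrics on the sphere, first at zero temperature (Theorem \ref{sphere}) and then
at all temperatures below a universal threshold (Theorem \ref{lowT}). No symmetry and no
closeness to the round metric is assumed. We do not treat massive fields or high
temperatures. Both results rest on an identity, valid on every closed spin surface
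(Theorem \ref{main}), which compares the vacua of two conformally related metrics.

The comparison has some precedents. A conformally transported vacuum is the tool behind
the sharp quantum energy inequalities in one space dimension \cite{Fl,FH}, and the Dirac
sea is characterized as a minimizer among quasi-free states in \cite{BBHS}. On the
circle, an inequality for the Steklov zeta function at $s=-1$ was proved in \cite{JS}.
What makes the argument work on a surface is a cancellation of symbols (Lemma
\ref{order}), thanks to which the two vacua differ by a finite amount of energy.

\section{Spin geometry of surfaces}

Let $(\Sigma,g)$ be a closed connected Riemannian surface with a spin structure, and
let $D$ be its Dirac operator, acting on the sections of the spinor bundle of complex
rank two. We refer to \cite{Gin} for the basic facts. For a smooth function $w$ the
commutator $[D,w]=c(dw)$ is the Clifford multiplication by $dw$, and it commutes with
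functions. We write $\overline{w}$ for the mean value of $w$ with respect to $g$.

We parametrize the conformal class of $g$ by smooth positive functions $w$, setting
$$ g_w = w^{-2} g. $$
By conformal covariance \cite{Hi}, the Dirac operator of $g_w$ is unitarily equivalent to
\begin{equation}\label{Dw}
D_w = w^{1/2} D\, w^{1/2} = wD+\oh c(dw) = \oh\,(wD+Dw),
\end{equation}
which acts on the Hilbert space of $D$. Thus $D_w$ is {\em linear} in $w$. We use the
last expression to define $D_v$ for any smooth real function $v$.

The zeta function $\zeta_g(s)=\sum_{\mu\neq 0}|\mu|^{-s}$, where $\mu$ runs over the
eigenvalues of $D$ with multiplicity, extends meromorphically to the complex plane and
is regular at $s=-1$.

\begin{dfn}
The {\em Casimir energy} of $g$ is
$$ E(g) = -\oh\,\zeta_g(-1). $$
The {\em free energy} at temperature $T>0$ is
$$ \Phi_T(g)=E(g)+\Theta_T(g), \qquad
\Theta_T(g) = -T\sum_{\mu}\log\left(1+e^{-|\mu|/T}\right), $$
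and we put $\Phi_0=E$.
\end{dfn}

\begin{rem}
If $g$ and $h$ have equal areas, the difference $\Delta(t)$ between the heat traces of
the squared Dirac operators of $h$ and $g$ is $O(t)$ as $t\to 0$. The Mellin transform and
Poisson summation give
$$ \Phi_T(h)-\Phi_T(g)=\frac{T}{2}\int_0^\infty
\sum_{n\in\Z}e^{-(2n+1)^2\pi^2T^2t}\,\Delta(t)\,\frac{dt}{t}. $$
This is the quantity considered in \cite[(2.12)]{FWW} for the fermion of mass zero.
\end{rem}

Throughout, $\{f_j\}$ is an orthonormal basis of eigenspinors of $D$ with eigenvalues
$\mu_j$, and $\{e_i\}$ is such a basis for $D_w$ with eigenvalues $\lambda_i$.
From (\ref{Dw}) we have
\begin{equation}\label{diag}
\langle f_j, D_w f_k\rangle = \oh(\mu_j+\mu_k)\,\langle f_j, w f_k\rangle .
\end{equation}

\section{The canonical trace}

To compare two metrics we have to compare two different regularizations. Let us recall
the tool for that, which is the canonical trace of Kontsevich and Vishik \cite{KV} in
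the form given by Grubb \cite{Gr}.

\begin{dfn}
A classical pseudodifferential operator of integer order is {\em even-odd} if the
homogeneous terms $a_r$ of degree $r$ of its symbol satisfy
$$ a_r(x,-\xi)=(-1)^{r-1}a_r(x,\xi). $$
\end{dfn}

The even-odd operators form a vector space, which contains the smoothing operators and
is stable under composition with differential operators and with parametrices of elliptic
ones. The absolute value of a selfadjoint elliptic first order differential operator is a
classical pseudodifferential operator \cite{Se}, and it is even-odd \cite[Sect.~1]{Gr}.
We shall need the following case of \cite[Definition 1.1 and Theorem 1.3]{Gr}.

\begin{pro}\label{TR}
Let $A$ be an even-odd operator on a vector bundle over a closed surface. Let $P$ be a
nonnegative selfadjoint elliptic differential operator of second order, let $\Pi$ be the
projection on its kernel, and set $P^{-s}=0$ on that kernel. Then $\Tr(AP^{-s})$, defined
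for large $\mathrm{Re}\,s$, extends meromorphically and is regular at $s=0$. The number
$$ \TR A = \Tr(AP^{-s})\big|_{s=0}+\Tr(A\Pi) $$
does not depend on $P$.
\end{pro}

In particular, taking $P=D_w^2$ we see that
\begin{equation}\label{ETR}
E(g_w)=-\oh\TR|D_w|.
\end{equation}

\section{The Casimir energy in a conformal class}

\subsection{The sign of the Dirac operator}

Let $F=\sgn D$ and $F_w=\sgn D_w$, with the convention $\sgn 0=1$. They are selfadjoint
involutions and even-odd operators of order zero. Since $D_w$ and $D$ have positively
proportional principal symbols, the difference
$$ Y=F_w-F $$
is of order $-1$. In fact it is better by one order.

\begin{lemma}\label{order}
The operator $Y$ is of order $-2$. Consequently $Y|D_w|^{1/2}$ is a Hilbert--Schmidt operator.
\end{lemma}

\begin{proof}
Let $\sigma$ be the common principal symbol of $F$ and $F_w$. Then $\sigma^2=1$, and the
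principal symbols of $D$ and $D_w$ are $|\xi|\sigma$ and $w|\xi|\sigma$.

The operator $Z=[w,F]$ is of order $-1$, and $FZ+ZF=[w,F^2]=0$. So its symbol $z$ of
degree $-1$ anticommutes with $\sigma$. As $F$ commutes with $D$, (\ref{Dw}) gives
$$ [D_w,F]=\oh(ZD+DZ). $$
The symbol of degree zero of this operator is $\oh|\xi|(z\sigma+\sigma z)=0$. Hence
$[D_w,F]$ is of order $-1$.

Let $y$ be the symbol of degree $-1$ of $Y$. We have
\begin{equation}\label{Yrel}
F_wY+YF_w=Y^2, \qquad [D_w,Y]=-[D_w,F].
\end{equation}
Comparing the terms of degree $-1$ in the first relation, we get $\sigma y+y\sigma=0$.
Comparing the terms of degree $0$ in the second, we get $\sigma y-y\sigma=0$. Therefore $y=0$.

Finally, $Y|D_w|^{1/2}$ is of order $-\frac32$, and on a closed surface every operator of
order less than $-1$ is Hilbert--Schmidt.
\end{proof}

\subsection{The energy identity}

We can now state the formula on which everything else depends.

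\begin{thm}\label{main}
For every closed spin surface $(\Sigma,g)$ and every smooth $w>0$,
\begin{equation}\label{identity}
E(g_w) = -\oh\TR\big(w|D|\big)-\tfrac14\,\big\|(F_w-F)\,|D_w|^{1/2}\big\|_{\HS}^2 .
\end{equation}
\end{thm}

\begin{proof}
The operators $D_wF$ and $A=|D_w|-D_wF$ are even-odd, and
$$ \TR|D_w| = \TR(D_wF)+\TR A. $$
We compute the two terms with two different operators $P$, as Proposition \ref{TR} allows.

For the first term we take $P=D^2$. By (\ref{diag}),
$$ \langle f_j,D_wFf_j\rangle=|\mu_j|\,\langle f_j,wf_j\rangle=\langle f_j,w|D|f_j\rangle $$
for every $j$. Hence $\TR(D_wF)=\TR(w|D|)$.

For the second term we take $P=D_w^2$. Since
$\|Ye_i\|^2=2-2\sgn(\lambda_i)\langle e_i,Fe_i\rangle$, we have
\begin{equation}\label{Aii}
\langle e_i,Ae_i\rangle=|\lambda_i|-\lambda_i\langle e_i,Fe_i\rangle
=\oh|\lambda_i|\,\|Ye_i\|^2 .
\end{equation}
These numbers are nonnegative and vanish when $\lambda_i=0$. By Lemma \ref{order} their
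sum is finite and equals $\oh\|Y|D_w|^{1/2}\|_{\HS}^2$. So the series
$$ \Tr(AP^{-s})=\sum_{\lambda_i\neq0}|\lambda_i|^{-2s}\langle e_i,Ae_i\rangle $$
converges uniformly for $\mathrm{Re}\,s\geq0$, and no continuation is needed to reach $s=0$.
Thus $\TR A=\oh\|Y|D_w|^{1/2}\|_{\HS}^2$, and (\ref{ETR}) gives the result.
\end{proof}

\begin{cor}
The function $w\mapsto E(g_w)$ is concave on the cone of smooth positive functions.
\end{cor}

\begin{proof}
Fix $u>0$ and apply Theorem \ref{main} to the metric $g_u$, noting that
$g_w=(w/u)^{-2}g_u$. It shows that $E(g_w)$ is bounded from above by a linear functional
of $w$, with equality at $w=u$. Since $u$ is arbitrary, the claim follows.
\end{proof}

The linear term in (\ref{identity}) is easy to evaluate in the presence of symmetry.

\begin{dfn}
We say that $D$ is {\em homogeneous} if for every eigenvalue $\mu$ the function
$\sum_{\mu_j=\mu}|f_j|^2$ is constant on $\Sigma$.
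\end{dfn}

In that case
\begin{equation}\label{mean}
\sum_{\mu_j=\mu}\langle f_j,wf_j\rangle=\overline{w}\,\dim\ker(D-\mu),
\end{equation}
so that $\TR(w|D|)=\overline w\,\TR|D|$. We have thus obtained:

\begin{cor}\label{homog}
If $D$ is homogeneous then
$$ E(g_w)=\overline w\,E(g)-\tfrac14\,\big\|Y|D_w|^{1/2}\big\|_{\HS}^2 . $$
\end{cor}

\section{The two-sphere}

In this section $g$ is the metric of the unit sphere $S^2\subset\R^3$. The letters $c$ and $C$
stand for positive absolute constants, which may change from line to line.

The eigenvalues of $D$ are $\pm k$, $k=1,2,\dots$, and each of the two eigenspaces
is an irreducible representation of $SU(2)$ of spin $k-\oh$ and dimension $2k$.
We denote the projections on them by $\Pi_{\pm k}$. The action of $SU(2)$ on the sphere is
transitive, so $D$ is homogeneous. Moreover $\zeta_g(s)=4\zeta_R(s-1)$, where
$\zeta_R$ is the Riemann zeta function, and therefore $E(g)=-2\zeta_R(-2)=0$.
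Corollary \ref{homog} now reads
\begin{equation}\label{Esphere}
E(g_w)=-\tfrac14\,\big\|Y|D_w|^{1/2}\big\|_{\HS}^2\;\leq\;0 .
\end{equation}
By uniformization, and since the spin structure is unique, this covers all metrics on $S^2$.

\subsection{Rigidity and stability}

To measure the distance from a round metric we first fix the freedom of the conformal group.

\begin{lemma}\label{centre}
Every metric on $S^2$ is isometric to some $g_w$ with $\overline{x_iw}=0$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Start with any $w$ which represents the given metric. The metrics of curvature one in the
conformal class of $g$ are the $g_{u_p}$, where $u_p=\sqrt{1+|p|^2}+p\cdot x$ and
$p\in\R^3$. The conformal factor of $g_w$ relative to $g_{u_p}$ is $w/u_p$. Its mean value
with respect to $g_{u_p}$ is
$$ m(p)=\overline{w\,u_p^{-3}}\;\geq\;(\min w)\,\overline{u_p^{-3}}=(\min w)\sqrt{1+|p|^2}. $$
Hence $m$ attains its minimum. After a conformal diffeomorphism we may assume that it does
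so at $p=0$. The gradient of $m$ at that point is $-3\,\overline{xw}$.
\end{proof}

From now on we assume that $w$ is as in Lemma \ref{centre}. We write
\begin{equation}\label{split}
w=a+v, \qquad a=\overline w, \qquad v=\sum_{l\geq2}v_l, \qquad
N^2=\sum_{l\geq2}l^3\,\|v_l\|_{L^2}^2,
\end{equation}
where $v_l$ is a real spherical harmonic of degree $l$. So $N$ is equivalent to the
$H^{3/2}$ norm of $v$. The Sobolev embeddings in dimension two give
\begin{equation}\label{sob}
\|v\|_{L^\infty}+\|dv\|_{L^4}\leq CN .
\end{equation}
Let us introduce the quadratic form, with values in $[0,\infty]$,
$$ Q(v)=\sum_{k,m\geq1}\frac{(k-m)^2}{k+m}\,\big\|\Pi_k\,v\,\Pi_{-m}\big\|_{\HS}^2 , $$
and let $Q_R$ be its partial sum over $k,m\leq R$. The next two lemmas estimate $Q$
from below and from above.

\begin{lemma}\label{Qlow}
$Q(v)\geq cN^2$.
\end{lemma}

\begin{proof}
Each $Q_R$ is a bounded rotation invariant quadratic form on $L^2(S^2)$, so spherical harmonics
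of different degrees are orthogonal for it. Letting $R\to\infty$ we get $Q(v)=\sum_lQ(v_l)$.
Thus it suffices to show that $Q(u)\geq c\,l^3\|u\|_{L^2}^2$ for a real spherical
harmonic $u$ of degree $l\geq2$.

Fix an integer $m$ with $1\leq m\leq (l+2)/4$, and put $p_\mu=\|\Pi_\mu u\Pi_{-m}\|_{\HS}^2$
for nonzero integers $\mu$. By the Clebsch--Gordan rule, $p_\mu=0$ unless
\begin{equation}\label{CG}
l-m+1\leq|\mu|\leq l+m .
\end{equation}
Let $P_+$ and $P_-$ be the sums of $p_\mu$ over positive and over negative $\mu$. By (\ref{mean}),
$$ P_++P_-=\Tr(\Pi_{-m}u^2)=\frac{m}{2\pi}\|u\|_{L^2}^2 . $$
Since $[[D,u],u]=0$ we have $uDu=\oh(u^2D+Du^2)$, and hence
$$ \sum_\mu\mu\,p_\mu=\Tr(\Pi_{-m}\,uDu)=-m(P_++P_-). $$
By (\ref{CG}) the left-hand side is at most $(l+m)P_+-(l-m+1)P_-$. As $l-2m+1\geq l/2$, it
follows that
$$ P_+\geq\frac{l-2m+1}{2l+1}\,(P_++P_-)\geq\frac15\,(P_++P_-). $$
For $\mu=k>0$ in the range (\ref{CG}) we have $k-m\geq l/2$ and $k+m\leq2l$, so that
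$(k-m)^2/(k+m)\geq l/8$. Summing over the admissible $m$ we obtain
$$ Q(u)\geq\frac{l}{80\pi}\,\|u\|_{L^2}^2\sum_{1\leq m\leq(l+2)/4}m . $$
The number of terms in the last sum is at least $l/8$, so the sum is at least $l^2/128$.
\end{proof}

\begin{lemma}\label{Qup}
$Q(v)\leq C\,(a+N)\,|E(g_w)|$.
\end{lemma}

\begin{proof}
As $D$ is invertible and elliptic, $\|\psi\|_{L^4}\leq C\|D\psi\|_{L^2}$. Using (\ref{Dw})
and (\ref{sob}) we find
$$ \|D_w\psi\|_{L^2}\leq\|w\|_{L^\infty}\|D\psi\|_{L^2}+\oh\|dv\|_{L^4}\|\psi\|_{L^4}
\leq K\|D\psi\|_{L^2}, $$
with $K=C(a+N)$. The square root is operator monotone, and so
\begin{equation}\label{mono}
|D_w|\leq K|D| .
\end{equation}

Consider the operator $B=[D_w,F]=[D_v,F]$. By (\ref{diag}),
$$ \Pi_kB\Pi_{-m}=-2\,\Pi_kD_v\Pi_{-m}=-(k-m)\,\Pi_k\,v\,\Pi_{-m}. $$
Hence the finite rank smoothing operator
$$ X=\sum_{1\leq k,m\leq R}\frac{\Pi_kB\Pi_{-m}}{k+m} $$
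satisfies
\begin{equation}\label{XQ}
\Tr(X^*B)=Q_R(v), \qquad \Tr(X^*|D|X)+\Tr(X|D|X^*)=Q_R(v).
\end{equation}

Now we compute $\Tr(X^*B)$ in the basis $\{e_i\}$. By (\ref{Yrel}) the matrix elements of
$B$ are $B_{ij}=-(\lambda_i-\lambda_j)Y_{ij}$. The Cauchy--Schwarz inequality gives
$$ Q_R(v)^2\leq\Big(\sum_{i,j}(|\lambda_i|+|\lambda_j|)\,|Y_{ij}|^2\Big)
\Big(\sum_{i,j}(|\lambda_i|+|\lambda_j|)\,|X_{ij}|^2\Big). $$
Since $Y$ is selfadjoint, the first factor equals $8|E(g_w)|$ by (\ref{Esphere}). The second
factor equals $\Tr(X^*|D_w|X)+\Tr(X|D_w|X^*)$, which is at most $KQ_R(v)$ by (\ref{mono})
and (\ref{XQ}). Thus $Q_R(v)\leq8K|E(g_w)|$ for every $R$.
\end{proof}

We arrive at the result at zero temperature.

\begin{thm}\label{sphere}
Every smooth Riemannian metric $h$ on $S^2$ satisfies $E(h)\leq0$, with equality if and
only if $h$ has constant curvature. More precisely, if $h$ is isometric to $g_w$ with $w$
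as in (\ref{split}), then
\begin{equation}\label{stab}
E(h)\leq-\,c\,\frac{N^2}{a+N}.
\end{equation}
\end{thm}

\begin{proof}
The estimate follows from (\ref{Esphere}) and Lemmas \ref{Qlow} and \ref{Qup}. If $E(h)=0$
then $N=0$ and $w$ is constant. Conversely, a metric of constant curvature is isometric
to $g_a$ for a constant $a$, and $E(g_a)=aE(g)=0$.
\end{proof}

\begin{rem}
The weight $l^3$ in the definition of $N$ is the natural one. It is the rate of growth
of the second variation of $E$ at the round metric, see \cite{FW} and \cite[(1.8)]{FWW}.
The estimate (\ref{stab}) turns that infinitesimal information into a global bound.
\end{rem}

\subsection{The free energy}

At positive temperature we must also control $\Theta_T$. It turns out that a deformation can
raise it, relative to the round metric $g_a$, only by a fraction of what it takes from the
Casimir energy.

\begin{pro}\label{thermal}
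For every $T>0$ and every smooth $w>0$ with mean value $a$,
$$ \Phi_T(g_w)\leq\Phi_T(g_a)+\tanh\Big(\frac{a}{2T}\Big)E(g_w). $$
\end{pro}

\begin{proof}
Let $\varphi(t)=-T\log(1+e^{-t/T})$ for $t\geq0$. Its derivative $n(t)=(1+e^{t/T})^{-1}$
is positive and decreasing, so $\varphi$ is concave. Put $t_j=a|\mu_j|$ and $s_j=\sgn\mu_j$.
Since $t_j\geq a$ and $|\lambda_i|-s_j\lambda_i\geq0$, we have for all $i,j$:
$$
\begin{aligned}
\varphi(|\lambda_i|)&\leq\varphi(t_j)+n(t_j)\,(|\lambda_i|-t_j)\\
&\leq\varphi(t_j)+n(t_j)\,(s_j\lambda_i-t_j)+n(a)\,(|\lambda_i|-s_j\lambda_i).
\end{aligned}
$$
We multiply this by $p_{ij}=|\langle e_i,f_j\rangle|^2$ and sum over $i$ and $j$. All
rows and columns of $(p_{ij})$ sum to one, so the left-hand side gives $\Theta_T(g_w)$
and the first term on the right gives $\Theta_T(g_a)$.

The second term gives an absolutely convergent series, because $n$ decays exponentially
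and $\sum_ip_{ij}|\lambda_i|\leq\|D_wf_j\|=O(|\mu_j|)$. By (\ref{diag}) its sum is
$$ \sum_jn(t_j)\,|\mu_j|\,\big(\langle f_j,wf_j\rangle-a\big), $$
which vanishes by (\ref{mean}).

The third term is nonnegative, and $\sum_jp_{ij}s_j=\langle e_i,Fe_i\rangle$. By
(\ref{Aii}) and (\ref{Esphere}) it gives $-2n(a)E(g_w)$. Altogether
$$ \Theta_T(g_w)\leq\Theta_T(g_a)-2n(a)E(g_w). $$
It remains to add $E(g_w)$ to both sides, and to use $E(g_a)=0$ and $1-2n(a)=\tanh(a/2T)$.
\end{proof}

The metrics $g_a$ and $g_w$ have different areas in general. Here the stability estimate
comes in.

\begin{lemma}\label{area}
Let $w$ be as in (\ref{split}) and assume that $g_w$ has area $4\pi$. Then $a\geq1$ and
$$ \min(a-1,1)\leq C\,|E(g_w)| . $$
\end{lemma}

\begin{proof}
The assumption means that $\overline{w^{-2}}=1$, and Jensen's inequality gives $a\geq1$.
Put $\delta=\|v\|_{L^\infty}$, so that $\delta\leq CN$ by (\ref{sob}). Since $\min w\leq1$
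we have $a\leq1+\delta$. Hence $a+N\leq1+CN$, and (\ref{stab}) yields
$$ |E(g_w)|\geq c\min(N^2,1)\geq c\min(\delta^2,1). $$
This proves the claim if $\delta>\oh$. If $\delta\leq\oh$, we apply the inequality
$(1+t)^{-2}\leq1-2t+48t^2$, valid for $|t|\leq\oh$, to $t=v/a$. As $\overline v=0$, we obtain
$$ a^2=\overline{(1+v/a)^{-2}}\leq1+48\delta^2, $$
and so $a-1\leq24\delta^2$.
\end{proof}

\begin{thm}\label{lowT}
There is an absolute constant $T_0>0$ with the following property. For every smooth metric
$h$ of area $4\pi$ on $S^2$ and every $0\leq T\leq T_0$,
$$ \Phi_T(h)-\Phi_T(g)\leq\oh E(h)\leq0 . $$
In particular, at these temperatures the round metric is, up to isometry, the unique
global maximum of the free energy among the metrics of the same area.
\end{thm}

\begin{proof}
For $T=0$ this is Theorem \ref{sphere}. Let $0<T\leq1$ and $h=g_w$ with $w$ as in
(\ref{split}), and keep the notation $\varphi$, $n$ from above. For $k\geq1$, concavity and
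negativity of $\varphi$ give the two bounds
$$ \varphi(ak)-\varphi(k)\leq(a-1)\,k\,e^{-k/T}, \qquad
\varphi(ak)-\varphi(k)\leq Te^{-k/T}\leq k\,e^{-k/T}. $$
The eigenvalue $k$ of $|D|$ has multiplicity $4k$. Therefore
$$ \Phi_T(g_a)-\Phi_T(g)\leq\varepsilon(T)\min(a-1,1), \qquad
\varepsilon(T)=4\sum_{k\geq1}k^2e^{-k/T}. $$
Combining this with Proposition \ref{thermal} and Lemma \ref{area} we get
$$ \Phi_T(h)-\Phi_T(g)\leq-\Big(\tanh\frac{1}{2T}-C\varepsilon(T)\Big)\,|E(h)| . $$
The factor in brackets does not depend on $h$ and tends to $1$ as $T\to0$. We choose $T_0$
so that it is at least $\oh$ for $T\leq T_0$. Uniqueness follows from Theorem \ref{sphere}.
\end{proof}

\begin{rem}
By scaling, for metrics of arbitrary area the round metric of that area is the unique
maximum whenever $T^2\Area\leq4\pi T_0^2$.
\end{rem}

\section{The flat torus}

To see the role of the topology, let us take $\Sigma=\R^2/\Lambda$ with its flat metric $g$.
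The spin structures correspond to the characters $\chi:\Lambda\to\{\pm1\}$. The operator $D$
has a basis of eigenspinors $e^{i\xi\cdot x}u_\pm(\xi)$ with eigenvalues $\pm|\xi|$. Here
$u_\pm(\xi)$ are constant spinors, and $\xi$ runs over the vectors with
$e^{i\xi\cdot\gamma}=\chi(\gamma)$ for all $\gamma\in\Lambda$. Thus $D$ is homogeneous.
Poisson summation gives the familiar formula
\begin{equation}\label{epstein}
E(g)=\frac{\Area(g)}{2\pi}\sum_{0\neq\gamma\in\Lambda}\frac{\chi(\gamma)}{|\gamma|^3}.
\end{equation}

\begin{pro}
For every smooth $w>0$ we have $E(g_w)\leq\overline w\,E(g)$, with equality only if $w$ is
constant. If $E(g)\leq0$, then $g$ is the unique maximum of the Casimir energy among the metrics
of the same area in its conformal class.
\end{pro}

\begin{proof}
The inequality follows from Corollary \ref{homog}. In the case of equality $YD_w=0$, and
taking the adjoint we also get $D_wY=0$. So $[D_w,F]=0$ by (\ref{Yrel}). By (\ref{diag}), the
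Fourier coefficients of $w$ then satisfy
$$ (|\xi|-|\eta|)\;\widehat w(\xi-\eta)\;\langle u_+(\xi),u_-(\eta)\rangle=0 $$
for all admissible nonzero $\xi,\eta$. The last factor does not vanish when $\xi$ and $\eta$
are linearly independent. Given a nonzero $q$ in the dual lattice, we can choose an admissible
$\eta$ which is not parallel to $q$ and has $|\eta+q|\neq|\eta|$, since these conditions exclude
only two lines. Taking $\xi=\eta+q$ we get $\widehat w(q)=0$. Hence $w$ is constant.

If the areas agree then $\overline w\geq1$ by Jensen's inequality. When $E(g)\leq0$ this gives
$E(g_w)\leq\overline wE(g)\leq E(g)$, and equality forces $w=1$.
\end{proof}

\begin{rem}
Let $\Lambda=\Z^2$ and $S=\sum_{\gamma\neq0}|\gamma|^{-3}$. The sum in (\ref{epstein}) equals
$(2^{-1/2}-1)S$ for $\chi(m,n)=(-1)^{m+n}$, and $(\frac14-2^{-3/2})S$ for $\chi(m,n)=(-1)^m$ or
$(-1)^n$. Both values are negative, so the square torus is the unique maximum in its conformal
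class for the three nontrivial characters. For the trivial character $E(g)>0$. Thus the
nonpositivity in Theorem \ref{sphere} does not extend to all spin surfaces.
\end{rem}

\section{Conclusions}

We have shown that the Casimir energy of the massless Dirac field on a closed surface is a
linear functional of the inverse conformal factor, minus the square of a Hilbert--Schmidt norm.
On the sphere the linear functional vanishes. This gives the sign of the energy for all metrics,
the rigidity of the round ones and a stability estimate. With these at hand we have proved
that the round sphere is the global maximum of the free energy at all sufficiently low
temperatures.

The question of \cite{FWW} was posed for all temperatures and masses, together with the
stronger conjecture that the difference of the heat traces has a fixed sign. Our results do
not reach these statements. In the proof of Theorem \ref{lowT} we compare with the round
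sphere of radius $1/a$, which is too crude at high temperature. For a massive field the
signs of the two Hamiltonians differ already at order $-1$, so that Lemma \ref{order} has
no direct counterpart. In both cases one would need a comparison state adapted to the local
scale of the metric.

\end{document}
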